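# Exact Drag Laws for an Impurity Moving through a Fermi Gas across the BEC-BCS Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the drag force on a weakly coupled heavy impurity in a two-component Fermi gas without the mean-field approximation. For any scattering length, temperature and polarization, the force at high velocity $v$ is a quadratic polynomial in $v$ plus a term $b/v^2$. We obtain the polynomial in closed form from the density, Tan's contact and the pressure. The terms in $1/v$ and $1/v^3$ cancel, leaving a three-body remainder of order $v^{-3.545}$. At zero temperature we also derive a sum rule for the drag integrated over all velocities. Both laws cover magnetic and nonmagnetic impurities. In the BEC limit we calculate the entire drag curve in closed form, and it confirms them.

---

A two-component Fermi gas can be tuned continuously from a BCS superfluid to a Bose-Einstein condensate (BEC) of dimers [1]. Moving obstacles have been used to locate the onset of dissipation along this crossover [2], and supersonic impurities are now being studied in condensates [3]. The basic observable in such experiments is the drag force. In the middle of the crossover there is no small parameter with which to compute it.

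Astrakharchik and Pitaevskii found the drag in a dilute condensate [4]. Zheng, Yu and Liao [5] extended the calculation to the crossover, to second order in the impurity coupling, using time-dependent Bogoliubov-de Gennes theory. Their result amounts to the random-phase approximation (RPA), as do the standard calculations of the critical velocity [6], so its error is uncontrolled. Results beyond mean field exist for one-dimensional bosons, including a drag sum rule that follows from the $f$-sum rule [7]. That rule is insensitive to interactions and diverges for a point impurity.

Exact information on the three-dimensional gas comes from Tan's relations [8] and the operator product expansion (OPE) [9]. The leading OPE terms of the dynamic structure factor are known [10,11]. Closest to our problem, Nishida used the OPE to find the scattering rate of a fast probe atom [12], and the same contact term controls the energy of an impurity at rest [13,14]. In this work we build on these methods to obtain two laws for the drag that are exact in the atom-atom interaction. One fixes its high-velocity form down to the first three-body correction. The other fixes its integral over all velocities.

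We set $\hbar=m=1$ and consider

$$H=H_0+\sum_\sigma g_\sigma\,\hat n_\sigma(\mathbf vt).$$

Here $H_0$ describes the zero-range gas with inverse scattering length $\alpha=1/a_s$, in a homogeneous and isotropic equilibrium state. We write

$$g_\pm=\tfrac12(g_\uparrow\pm g_\downarrow),\qquad \gamma_d=g_\uparrow^2+g_\downarrow^2,\qquad\gamma_x=2g_\uparrow g_\downarrow .$$

A nonmagnetic impurity has $(g_+,g_-)=(g_I,0)$ and a magnetic one has $(0,g_I)$. Both have the cross section $\sigma_I=g_I^2/\pi$. As in Ref. [5], we work to second order in $g_\sigma$, which requires $\sigma_Iv^2\ll1$.

The golden rule gives

$$F=\int\!\frac{d^3q}{(2\pi)^2}\,q_xS(q,q_xv)=\frac1{2\pi v^2}\int_0^\infty\! q\,dq\int_{-qv}^{qv}\!\omega S(q,\omega)\,d\omega . \tag{1}$$

The function $S$ is the dynamic structure factor of $\sum_\sigma g_\sigma\hat n_\sigma$ per unit volume. Free atoms at rest would give $S=\sum_\sigma g_\sigma^2n_\sigma\delta(\omega-q^2/2)$. Reference [5] uses the RPA for $S$, whereas we keep the exact function.

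Even at large $v$, Eq. (1) contains the low-energy excitations of the gas, which are not known exactly. One derivative removes them:

$$\Phi(v)\equiv\frac1v\frac{d(v^2F)}{dv}=\frac1{2\pi}\int_0^\infty q^3\,[S(q,qv)-S(q,-qv)]\,dq. \tag{2}$$

Our many-body input is the OPE in its standard form [9–12]. When $q^2$ or $\omega$ greatly exceeds $\omega_0=\max(E_F,T,\alpha^2)$,

$$S(q,\omega)\simeq\sum_d q^{1-d}s_d(x),\qquad x=\omega/q^2 . \tag{3}$$

We use the following properties of this expansion.

- Each $s_d$ is a sum of expectation values of local operators of dimension $d$, with state-independent coefficients. A factor of $\alpha$ counts as one unit of dimension.
- The term of dimension $d$, and the error on stopping just before it, are of order $\max(q^2,\omega)^{(1-d)/2}$.
- The terms $d=3,\dots,8$ involve at most two atoms and vanish for $x<1/4$. The first three-body operator has $d=8.545\ldots$ [12].

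The $s_d$ are distributions, so all remainders below are understood after smooth averaging over a fixed, arbitrarily narrow relative window of $v$. The results are exact in the same sense as other OPE relations; we do not prove the OPE itself.

Equation (3) applies throughout the integral (2) except for $q\lesssim\omega_0/v$. After averaging, that region contributes at most of order $v^{-1}\int q^2S(q)\,dq=O(v^{-4})$, where $S(q)=\int S(q,\omega)\,d\omega$. By detailed balance, the negative-frequency term obeys the same bound. Each term with $d<9$ is integrable down to $q=0$, and extending it there also costs $O(v^{-4})$. Substituting $q=v/x$, we find

$$\Phi=\frac1{2\pi}\sum_{d=3}^{8}M_d\,v^{5-d}+O(v^{-3.545}),\qquad M_d=\int x^{d-6}s_d(x)\,dx . \tag{4}$$

The moments $M_d$ follow from the transform $R(q,z)=\int S(q,\omega)\,d\omega/(\omega-z)\simeq\sum_dR_d$. Define

$$Q=q/2,\qquad\lambda=\sqrt{Q^2-z},\qquad D=\lambda^2+Q^2,\qquad\theta=\arctan(Q/\lambda).$$

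Let $C$ be the contact density and $K_\sigma=\int\frac{d^3k}{(2\pi)^3}\frac{k^2}2[n_\sigma(k)-C/k^4]$. The first three terms are

$$
\begin{aligned}
R_3&=\frac1D\sum_\sigma g_\sigma^2n_\sigma,\\
R_4&=\frac C{4\pi}\left[-\frac{\gamma_d\lambda}{D^2}+\gamma_x\frac{\theta-\pi/4}{Qz}+\frac{4g_+^2\theta^2}{Q^2\lambda}\right],\\
R_5&=\frac{8Q^2}{3D^3}\sum_\sigma g_\sigma^2K_\sigma+\frac{C\alpha}{4\pi}\left[\frac{\gamma_d}{D^2}-\frac{\gamma_x}{2Q^2D}+4g_+^2\Big(\frac{\theta^2}{Q^2\lambda^2}-\frac{2\theta}{Q\lambda D}\Big)\right].
\end{aligned}\tag{5}
$$

These orders were studied in Refs. [10,11,13]. Section I of the Supplemental Material rederives them and adds $R_6$.

At $q=1$, $z=0$ we have $M_3=\frac12\partial_z^2R_3$, $M_4=\partial_zR_4$ and $M_5=R_5$. Near that point $D=\frac12-z$, $\lambda=\frac12-z+\dots$ and $\theta=\frac\pi4+z+2z^2+\dots$. Hence

$$
\begin{aligned}
M_3&=8\sum_\sigma g_\sigma^2n_\sigma,\\
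M_4&=C\Big[(4+\pi)g_+^2-\frac4\pi g_-^2\Big],\\
M_5&=\frac{16}3\sum_\sigma g_\sigma^2K_\sigma+C\alpha\Big[(\pi-4)g_+^2+\frac4\pi g_-^2\Big].
\end{aligned}\tag{6}
$$

The next three orders contain many operators, among them the effective-range and $p$-wave contacts. Section II of the Supplemental Material shows that all of them drop out:

$$M_6=M_7=M_8=0. \tag{7}$$

Integrating Eq. (4) gives the **high-velocity law**

$$\boxed{\begin{aligned}F&=F_\infty(v)+\frac b{v^2}+O(v^{-3.545}),\\ F_\infty&=\frac{M_3}{8\pi}v^2+\frac{M_4}{6\pi}v+\frac{M_5}{4\pi}.\end{aligned}} \tag{8}$$

The integration constant $b$ depends on the state but not on $v$. Tan's energy and pressure relations [8] give $\frac43\sum_\sigma K_\sigma=2P-C\alpha/2\pi$, where $P$ is the pressure. For a nonmagnetic impurity in a gas of total density $n$, therefore,

$$\frac{F_\infty}{\sigma_I}=nv^2+\frac{4+\pi}6\,Cv+2P-\Big(1-\frac\pi4+\frac1{2\pi}\Big)\frac C{a_s}. \tag{9}$$

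Because there is no $1/v$ term, the area

$$\mathcal A=\int_0^\infty[F(v)-F_\infty(v)]\,dv$$

converges. It includes the region around the critical velocity, where the OPE says nothing pointwise. At $T=0$ it can nevertheless be evaluated.

Since $\Phi=(vF)'+F$, the area is the constant term at large $V$ in

$$\int_0^V\Phi\,dv=\frac1{2\pi}\int_0^\infty q^2dq\int_0^{qV}S(q,\omega)\,d\omega .$$

Split the $q$ integral at $q_0$, with $\sqrt{\omega_0}\ll q_0\ll V$. The ground state has no weight at negative frequency, so the lower part tends to $\frac1{2\pi}\int_0^{q_0}q^2S(q)\,dq$. In the upper part, dimension $d$ contributes

$$\frac1{2\pi}\int_{x<V/q_0}dx\,s_d(x)\int_{q_0}^{V/x}q^{5-d}dq .$$

For $d\le5$, the upper limit produces the powers of $V$, and the lower limit subtracts the large-$q$ terms of $S(q)$. For $d=6$, the inner integral is $\ln(V/q_0)-\ln x$, and the first piece drops out because $M_6=0$. All higher terms are $O(1/q_0)$. Letting $V\to\infty$ and then $q_0\to\infty$ gives

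$$\mathcal A=\frac1{2\pi}\int_0^\infty q^2[S(q)-S_\infty(q)]\,dq-\frac1{2\pi}\int s_6(x)\ln x\,dx, \tag{10}$$

where $S_\infty=\sum_\sigma g_\sigma^2n_\sigma+\gamma_xC\,[1/(8q)-\alpha/(2\pi q^2)]$.

Two subleading contacts enter at this order [15]. They are $C_\epsilon=C\langle\epsilon\rangle$ and $C_u=C\langle u^2\rangle$, where $\epsilon$ and $\mathbf u$ are the relative energy and center-of-mass velocity of a close pair. Both can be determined independently of the drag. Werner and Castin showed that $C_\epsilon=8\pi\,\partial\mathcal E/\partial r_e$, with $\mathcal E$ the energy density and $r_e$ the effective range. They also showed that

$$n_\sigma(k)\simeq\frac C{k^4}+\frac{2(C_\epsilon+C_u)}{k^6},\qquad g^{(2)}_{\uparrow\downarrow}(r)=\frac{C(1/r-\alpha)^2-C_\epsilon}{16\pi^2}+O(r).$$

The same-spin pair distribution vanishes at $r=0$. By Fourier inversion at $r=0$, the first term of Eq. (10) therefore equals

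$$\frac{\gamma_x(C\alpha^2-C_\epsilon)}{16\pi}-\pi\Big(\sum_\sigma g_\sigma n_\sigma\Big)^2. \tag{11}$$

The second term is evaluated in Sec. III of the Supplemental Material. Together they give the **area law**

$$\boxed{\begin{aligned}\pi\mathcal A={}&-\pi^2\Big(\sum_\sigma g_\sigma n_\sigma\Big)^2\\&+g_+^2\Big[c\,C\alpha^2+\Big(\frac\pi4+\frac18-\frac8{3\pi}\Big)C_\epsilon+\frac{4+\pi}{12}C_u\Big]\\&-g_-^2\Big[\frac{C\alpha^2}8+\Big(\frac18-\frac1{3\pi}\Big)C_\epsilon+\frac{C_u}{3\pi}\Big].\end{aligned}} \tag{12}$$

Here $c=\frac98+\frac\pi2+4\ln2-\frac{2+16G}\pi\approx0.1668$, and $G$ is Catalan's constant.

On the BCS side, these results show what the RPA misses. The RPA has the same $R_4$, but with $C$ replaced by the squared mean-field gap [14], which is exponentially small. The true contact is $C\simeq4\pi^2a_s^2n^2$. For $v\gg1/|a_s|$, the linear term in Eq. (9) thus increases the drag by the relative amount $\frac29(4+\pi)(k_Fa_s)^2v_F/v$. The theory of Ref. [5] misses this term at every order in $k_Fa_s$. The term also survives above the critical temperature, where the gap vanishes.

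At unitarity and $T=0$, the published Monte Carlo values are $C=0.1147k_F^4$ [16] and $\xi=0.372$ for the Bertsch parameter [17]. Equation (9) becomes

$$F_\infty=\sigma_Inv^2\left[1+4.04\,\frac{v_F}v+0.15\,\frac{v_F^2}{v^2}\right].$$

By this formula, pair correlations still double the drag at $v=4v_F$.

On the BEC side we can obtain the whole curve. Let $k_Fa_s\to0^+$ at fixed $t=va_s$, so that the gas consists of $n/2$ independent dimers per unit volume. Section IV of the Supplemental Material gives $F=\sigma_In f(t)/2a_s^2$, with

$$f=\begin{cases}\dfrac{64}{t^2}\big[(1+t^2)\arctan^2t-2t\arctan t+\ln(1+t^2)\big],&t\le1,\\[2mm]2t^2+\dfrac{4\pi}3(4+\pi)\,t+2\pi^2-8\pi-4+\dfrac{b_0}{t^2},&t\ge1.\end{cases} \tag{13}$$

Continuity fixes $b_0=\frac{14}3\pi^2-\frac{88}3\pi+64\ln2+2\approx0.266$. Above the breakup threshold $t=1$, Eq. (8) holds with no remainder and no averaging. The area under this curve agrees with Eq. (12).

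For a magnetic impurity, the linear term has the opposite sign:

$$\frac{F_{s,\infty}}{\sigma_I}=nv^2-\frac{2}{3\pi}Cv+2P+\frac C{2\pi a_s}. \tag{14}$$

The BEC curve is $f_s=2(t-1)^3(3t+1)/3t^2$ for $t\ge1$ and zero below. Combining the nonmagnetic area $\mathcal A$ with the magnetic area $\mathcal A_s$ eliminates $C_u$. For the balanced unitary gas,

$$\mathcal A+\frac{\pi(4+\pi)}4\mathcal A_s=-\sigma_I\big(\pi^2n^2+0.0444\,C_\epsilon\big)=-1.12(3)\,\pi^2\sigma_In^2,$$

where we used $\partial\xi/\partial(k_Fr_e)=0.12(3)$ [17].

Recoil is also easily included. For an impurity of mass $m_I$, the frequencies in Eq. (2) are shifted by $-q^2/2m_I$, and the weight in $M_d$ becomes $(x+1/2m_I)^{d-6}$. One then evaluates $M_3$, $M_4$ and $M_5$ from Eq. (5) at $z=-1/2m_I$ instead of $z=0$. The moment $M_6$ is unchanged, so $F=F_\infty+O(v^{-2}\ln v)$ at every mass ratio.

In summary, Eqs. (8) and (12) determine the high-velocity form and the integral of the drag curve throughout the crossover, with no mean-field approximation. They allow the contact and pressure to be read from a force, and they test any approximate theory of dissipation. The pointwise drag near the critical velocity of the strongly interacting gas, and the effect of strong impurity coupling, remain open.

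---

# Supplemental Material

## I. Coefficients of the expansion

The OPE coefficients do not depend on the state. For $d\le8$ they are therefore fixed by one- and two-atom eigenstates.

One atom of momentum $\mathbf p$ gives $R=g_\sigma^2/(D+\mathbf p\cdot\mathbf q)$. Its angular average yields the $n_\sigma$ and $K_\sigma$ terms of Eq. (5). Two atoms of equal spin do not interact and add nothing new at large $q$.

Now take an $\uparrow\downarrow$ pair at rest, with relative energy $\epsilon$ and relative wave function

$$\varphi(\mathbf r)=\frac{\sqrt C}{4\pi}\Big(\frac1r-\alpha-\frac{\epsilon r}2\Big)+\mathbf w\cdot\mathbf r+O(r^2). \tag{S1}$$

Its Fourier transform satisfies $(k^2-\epsilon)\tilde\varphi(\mathbf k)=\sqrt C$. The impurity multiplies $\varphi$ by $g_\uparrow e^{i\mathbf Q\cdot\mathbf r}+g_\downarrow e^{-i\mathbf Q\cdot\mathbf r}$ and gives the center of mass an energy $Q^2$.

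Set $\Lambda^2=\lambda^2-\epsilon$ and $Y(r)=e^{-\Lambda r}/4\pi r$. The relative Green function obeying the zero-range boundary condition is

$$Y(|\mathbf r-\mathbf r'|)+\frac{4\pi}{\Lambda-\alpha}Y(r)Y(r').$$

Define

$$\rho(\mathbf s)=\int\varphi^*(\mathbf r)\varphi(\mathbf r+\mathbf s)\,d^3r,\quad L_\pm=\int\varphi\,e^{\pm i\mathbf Q\cdot\mathbf r}Y\,d^3r,\quad W(\mathbf q)=\int|\varphi|^2\cos(\mathbf q\cdot\mathbf r)\,d^3r .$$

For large negative $z$, and elsewhere by continuation,

$$
\begin{aligned}
R={}&\int\rho(\mathbf s)\big(g_\uparrow^2e^{i\mathbf Q\cdot\mathbf s}+g_\downarrow^2e^{-i\mathbf Q\cdot\mathbf s}\big)Y(s)\,d^3s\\
&+\frac{\gamma_x}z\Big[\frac{\sqrt C}2\,\mathrm{Re}(L_++L_-)-W\Big]+\frac{4\pi\,|g_\uparrow L_++g_\downarrow L_-|^2}{\Lambda-\alpha}.
\end{aligned}\tag{S2}
$$

The middle term comes from

$$\gamma_x\,\mathrm{Re}\int\frac{d^3k}{(2\pi)^3}\frac{\tilde\varphi^*(\mathbf k+\mathbf Q)\tilde\varphi(\mathbf k-\mathbf Q)}{Z-z},\qquad Z=\frac12\sum_\pm\big[(\mathbf k\pm\mathbf Q)^2-\epsilon\big].$$

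To reduce it, write $(Z-z)^{-1}=z^{-1}[Z/(Z-z)-1]$ and apply $(k^2-\epsilon)\tilde\varphi=\sqrt C$ to each half of $Z$. For a pair moving with velocity $\mathbf u$, Galilean invariance replaces $z$ by $z-\mathbf q\cdot\mathbf u$.

Only scalars survive in an isotropic state. Through $d=6$ these are $n_\sigma$, $C$, $K_\sigma$, $C\alpha$, $C\alpha^2$, $C_\epsilon$ and $C_u$, so $s$-wave pairs suffice. Equation (S1) gives

$$\frac{4\pi L_\pm}{\sqrt C}=\frac\theta Q-\frac\alpha D+\frac{\epsilon z}{2\lambda D^2}+\dots,\qquad\frac1{\Lambda-\alpha}=\frac1\lambda+\frac\alpha{\lambda^2}+\frac{\alpha^2+\epsilon/2}{\lambda^3}+\dots,$$

$$W=\frac C{16Q}-\frac{C\alpha}{8\pi Q^2}+O(Q^{-4}).$$

The tail $|\tilde\varphi|^2=C/(k^2-\epsilon)^2$ fixes the odd powers in

$$\rho(s)=n_\sigma-\frac{Cs}{8\pi}-\frac{K_\sigma s^2}3+\frac{C\epsilon s^3}{48\pi}+\dots$$

In the first line of Eq. (S2), each $s^j$ integrates to $(-\partial_\Lambda)^j(\Lambda^2+Q^2)^{-1}$. Expand in $\epsilon$ and use Tan's energy relation for the pair, $\epsilon n_\sigma=2K_\sigma+C\alpha/4\pi$. The coefficient of $g_\sigma^2$ in that line becomes

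$$\frac{n_\sigma}D+\frac{C(\alpha-\lambda)}{4\pi D^2}+\frac{8K_\sigma Q^2}{3D^3}+\frac{C\epsilon}{8\pi}\Big(\frac1{\lambda D^2}-\frac{8\lambda Q^2}{D^4}\Big)+\dots$$

Collecting terms and averaging over the direction of $\mathbf u$ gives Eq. (5), together with

$$
\begin{aligned}
R_6={}&\frac{g_+^2C\alpha^2}{\pi\lambda}\Big(\frac\theta{Q\lambda}-\frac1D\Big)^2+\frac{C_u}C\,\frac{q^2}6\,\partial_z^2R_4\\
&+\frac{C_\epsilon}{8\pi}\Big[\gamma_d\Big(\frac1{\lambda D^2}-\frac{8\lambda Q^2}{D^4}\Big)+\frac{\gamma_x}{\lambda D^2}+4g_+^2\Big(\frac{\theta^2}{Q^2\lambda^3}+\frac{2\theta z}{Q\lambda^2D^2}\Big)\Big].
\end{aligned}\tag{S3}
$$

## II. Vanishing of $M_6$, $M_7$ and $M_8$

Let $d=6+j$ with $j=0,1,2$. The moment $M_d=\int x^js_d\,dx$ converges because $s_d=O(x^{(1-d)/2})$. Expand

$$R_d=q^{1-d}\int\frac{s_d(x)\,dx}{x-z/q^2}$$

at large $|z|$. This shows that $-M_d$ is the coefficient of $q^{j-3}z^{-j-1}$. The power of $q$ is negative in all three cases. It suffices to show that no one- or two-atom eigenstate, in any partial wave, produces such a term.

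For one atom, the large-$z$ coefficients of $R$ are polynomials in $\mathbf q$. The same holds for every term of Eq. (S2) that contains $Y$. Those integrals are confined to distances of order $1/\Lambda$, so their large-$z$ expansions follow by Taylor expanding $e^{\pm i\mathbf Q\cdot\mathbf r}$ and $\Lambda$ in $\mathbf Q$.

Negative powers of $q$ can therefore come only from

$$-\frac{\gamma_xW(\mathbf q)}{z-\mathbf q\cdot\mathbf u}=-\gamma_x\sum_{j\ge0}\frac{(\mathbf q\cdot\mathbf u)^j\,W(\mathbf q)}{z^{j+1}} .$$

For every $j$, the power $q^{j-3}$ requires a $q^{-3}$ term in $W$.

Only the inversion-even part of $|\varphi|^2$ enters $W$. By Eq. (S1), that part is

$$\frac C{16\pi^2}\Big(\frac1{r^2}-\frac{2\alpha}r+\alpha^2-\epsilon\Big)+O(r).$$

Its $r^0$ term is a constant, which produces no power-law tail. The terms of order $r$ and higher give $O(q^{-4})$. Thus $W$ has no $q^{-3}$ term, and Eq. (7) follows.

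## III. The logarithmic moment

Since $\int s_6\,dx=0$,

$$-\int s_6\ln x\,dx=\int_{-\infty}^0R_6(1,z)\,dz .$$

Put $\lambda=y/2$, so that $z=(1-y^2)/4$, $D=(1+y^2)/4$ and $y=\cot\theta$. All the required integrals reduce to elementary ones and to

$$I=\int_1^\infty\frac{\theta\,dy}{y(1+y^2)}=\int_0^{\pi/4}\theta\tan\theta\,d\theta=\frac G2-\frac\pi8\ln2 .$$

Specifically,

$$\int_1^\infty\frac{dy}{(1+y^2)^2}=\frac\pi8-\frac14,\qquad\int_1^\infty\frac{y^2\,dy}{(1+y^2)^4}=\frac\pi{64}-\frac1{48},$$

$$\int_1^\infty\frac{\theta^2\,dy}{y^2}=\frac{\pi^2}{16}-2I,\qquad\int_1^\infty\frac{\theta(1-y^2)\,dy}{y(1+y^2)^2}=I-\frac14 .$$

The $C_u$ term of Eq. (S3) is a total derivative. Therefore

$$
\begin{aligned}
\frac12\int_{-\infty}^0R_6\,dz={}&\frac8\pi\Big(\frac{\pi^2}{16}+\frac\pi8-\frac14-4I\Big)g_+^2C\alpha^2+\frac{C_uM_4}{12C}\\
&+\frac{C_\epsilon}\pi\Big[-\frac{\gamma_d}{12}+\gamma_x\Big(\frac\pi8-\frac14\Big)+g_+^2\Big(\frac{\pi^2}4-2\Big)\Big].
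\end{aligned}
$$

Add $\pi$ times Eq. (11), and use $\gamma_d=2(g_+^2+g_-^2)$ and $\gamma_x=2(g_+^2-g_-^2)$. The result is Eq. (12).

## IV. Solvable limits

*Dimers.* Let $\kappa=\alpha>0$ and $\varphi=\sqrt{\kappa/2\pi}\,e^{-\kappa r}/r$. Per dimer,

$$n_\sigma=1,\quad C=8\pi\kappa,\quad K_\sigma=-\tfrac32\kappa^2,\quad C_\epsilon=-\kappa^2C,\quad C_u=0,\quad\rho(s)=e^{-\kappa s}.$$

With $\Theta=\arctan[Q/(\Lambda+\kappa)]$, Eq. (S2) becomes exactly

$$R=\frac{\gamma_d}{(\Lambda+\kappa)^2+Q^2}+\frac{\gamma_x}z\Big(\frac{2\kappa\Theta}Q-W\Big)+\frac{8g_+^2\kappa\,\Theta^2}{Q^2(\Lambda-\kappa)} .$$

We need $\Phi=(8/\pi^2)\int_0^\infty Q^3\,\mathrm{Im}R\,dQ$ at $z=2Qv+i0$, where $\Lambda^2=Q^2-2Qv+\kappa^2$. The $W$ term is real and can be dropped.

For $v<\kappa$, only the elastic pole at $Q=2v$ contributes:

$$\pi\Phi=128\,g_+^2\kappa^2\arctan^2(v/\kappa). \tag{S4}$$

For $v>\kappa$, there is also a cut between $Q=v\pm\sqrt{v^2-\kappa^2}$. Choose the branch with $\Lambda\simeq Q-v$ at infinity. The physical value then lies on the lower side of the cut.

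The quantity $(\Lambda+\kappa)^2+Q^2=2(Q^2-Qv+\kappa^2+\kappa\Lambda)$ can vanish only if $Q^2[(Q-v)^2+\kappa^2]=0$. At $Q=v\pm i\kappa$ it equals $\pm4i\kappa v$ on this branch, so it does not vanish. Near $Q=0$ we have $\Lambda+\kappa\simeq Qv/\kappa$, so both $\Theta$ and $Q^3R$ are regular there.

The cut and the elastic pole are thus the only finite singularities of $Q^3R$. Expanding a contour around them to infinity shows that $\pi\Phi/8$ is the coefficient of $1/Q$ in $Q^3R$. At large $Q$,

$$\frac1{(\Lambda+\kappa)^2+Q^2}=\frac1{2Q^2}+\frac{v-\kappa}{2Q^3}+\frac{v(v-\kappa)}{2Q^4}+\dots,$$

$$\Theta=\frac\pi4+\frac{v-\kappa}{2Q}+\frac{v(v-\kappa)}{2Q^2}+\dots,\qquad\frac Q{\Lambda-\kappa}=1+\frac{v+\kappa}Q+\dots$$

Hence

$$\pi\Phi=g_+^2\big[8v^2+4\pi(4+\pi)\kappa v+(4\pi^2-16\pi-8)\kappa^2\big]+8g_-^2(v-\kappa)^2. \tag{S5}$$

This equals $(M_3v^2+M_4v+M_5)/2$ with the moments (6). Integrating $F=v^{-2}\int_0^vv'\Phi\,dv'$ gives Eq. (13) and its magnetic counterpart.

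The area follows by integrating the difference of Eqs. (S4) and (S5) over $0<v<\kappa$. With $\int_0^1\arctan^2t\,dt=\pi^2/16-2I$, we find

$$\frac{\pi\mathcal A}{\kappa^3}=g_+^2\Big(2\pi^2+8\pi+\frac{16}3+32\pi\ln2-128G\Big)-\frac83g_-^2 .$$

Equation (12) gives the same value, since its $n^2$ term is negligible in this limit.

*Fully polarized gas.* This case checks the $n^2$ term. All contacts vanish. Averaged over directions, an atom of momentum $p$ contributes

$$\frac F{\sigma_I}=\begin{cases}\frac43pv+\frac4{15}v^3/p,&v<p,\\[1mm] v^2+\frac23p^2-\frac1{15}p^4/v^2,&v>p.\end{cases}$$

Its area is $-\sigma_Ip^3/3$. Summing over the Fermi sea gives $\mathcal A=-\pi^2\sigma_In^2$, again in agreement with Eq. (12).
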